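\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Zl}{\overline{\mathbb Z}_l}
\newcommand{\DC}{\mathcal D}
\newcommand{\FC}{\mathcal F}
\newcommand{\LC}{\mathcal L}
\newcommand{\UC}{\mathcal U}
\newcommand{\BC}{\mathcal B}
\newcommand{\MC}{\mathcal M}
\newcommand{\NC}{\mathcal N}
\newcommand{\af}{\mathfrak a}
\newcommand{\df}{\mathfrak d}
\newcommand{\pH}{{}^p\mathcal H}
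\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Elementary divisors of Harris--Taylor sheaves]{Elementary divisors of the intermediate extensions of Harris--Taylor local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral Harris--Taylor local system has two intermediate extensions, one for each of the $t$-structures $p$ and $p+$. Boyer showed that they agree when the underlying cuspidal representation has supercuspidal reduction, and studied the $l$-torsion of their quotient in the other cases. We determine both extensions, and all the elementary divisors of their quotient, for every representation, every stable lattice and every prime $l\neq p$. The constituents of the quotient are indexed by partitions $\lambda$. The divisor attached to $\lambda$ is $\prod_j\prod_{b\le\lambda_j}(z^{Q^b-1}-1)$, where $z$ is an endomorphism of the lattice coming from tame inertia and $Q$ is a power of $p$.
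\end{abstract}

\maketitle

\section*{Introduction}

Boyer's approach to the $\Zl$-cohomology of Kottwitz--Harris--Taylor Shimura varieties, and through it to Ihara's lemma, cuts the nearby cycles into intermediate extensions of Harris--Taylor local systems. Over $\Zl$ such a local system $\LC$ has two intermediate extensions, exchanged by Verdier duality. Duality arguments therefore have to take into account the torsion perverse sheaf
$$T={}^{p+}j_{!*}\LC\,/\,{}^pj_{!*}\LC .$$
Suppose that $\LC$ comes from a lattice $\Gamma$ in $\pi[t]_D$, the Jacquet--Langlands transfer of the generalized Steinberg representation $\St_t(\pi)$. The state of the question is as follows.
\begin{itemize}
\item If the reduction of $\pi$ is supercuspidal, then $T=0$. This is the main theorem of \cite{Bext}, published in \cite{Bfree}.
\item For the other $\pi$, the same papers compute the class of the reduction of ${}^pj_{!*}\LC$ in a Grothendieck group, and use it to study the $l$-torsion of $T$.
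\item The torsion of higher order is left open at the end of \cite[\S3.2]{Bext}.
\end{itemize}

This paper determines all of the torsion. The mod $l$ constituents of $j_*\LC$ are indexed by certain partitions $\lambda$. Theorem \ref{main} says that, on the constituent of index $\lambda$, the image of $j_!\LC\to j_*\LC$ is the image of
$$\delta_\lambda(z)=\prod_j\prod_{b=1}^{\lambda_j}\bigl(z^{Q^b-1}-1\bigr).$$
Here $z$ is an endomorphism of $\Gamma$ of $l$-power order, and $Q$ is a power of $p$ attached to $\pi$. There is no hypothesis on $l\ne p$, on the ramification of $\pi$, or on the lattice. The theorem also covers lattices in reducible representations and torsion coefficients. It gives the class of each layer of $T$, the exact exponent of $T$, and a necessary and sufficient condition for $T=0$. When the reduction of $\pi$ is not supercuspidal, the valuation of the exponent grows linearly with the dimension of the stratum.

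The proof compares two bounds. For the upper bound, we show that the top stalks of $j_*\LC$ are quotients of the cohomology of Lubin--Tate towers, in such a way that $z$ becomes an element of inertia. For the lower bound, we attach Bernstein--Zelevinsky derivatives \cite{BZ} to equivariant perverse sheaves and show that they have perverse amplitude $[-1,0]$.

We use, and do not reprove, Boyer's results over $\Ql$, his theorem in the supercuspidal case, and the freeness of Lubin--Tate cohomology. They are stated in Theorems \ref{boyer} and \ref{LT}. The use of the mirabolic group, and of affine open sets obtained by removing components of the special fibre, is also due to Boyer \cite{Bmir,Bfree}. Proposition \ref{proj} is modelled on results of Dat \cite{Dlt} for the supercuspidal part of the cohomology, and of Bonnaf\'e--Rouquier \cite{BR} for Coxeter varieties. In depth zero the product of our divisors is a relative of Varchenko's determinant of a hyperplane arrangement \cite{Va}.

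Section \ref{s1} recalls the geometry and states the results. Section \ref{s2} expresses multiplicities in terms of stalks. The two bounds are proved in Sections \ref{s3} and \ref{s4}. The maximal level, where the answer is different, is treated in \S\ref{level0}. The facts about representations that we need are collected in the appendix.

\tableofcontents

\section{Integral Harris--Taylor perverse sheaves}\label{s1}

\subsection{Recollections on the geometry}\label{geom}

Let $K=F_v$ be the $p$-adic field of \cite{HT}, with uniformizer $\varpi$, residue cardinality $q$, Weil group $W_K$ and inertia group $I_K$. Let $D_h$ be the division algebra of invariant $1/h$ over $K$, and $\DC_h$ its maximal order. We write $GL(V)^0$ for the kernel of $\val\circ\det$.

Let $\mathcal X_m$ be the Shimura variety of \cite{HT} over $\mathcal O_K$, with Drinfeld level $\varpi^m$ at $v$ and a fixed small level away from $v$. It is regular, of relative dimension $d-1$. Let $X_m$ be its reduced geometric special fibre. The group $GL(E)$, where $E=K^d$, acts on $X=\varprojlim X_m$. At a geometric point $x$ of $X$, the kernel of the level structure defines a subspace $W_x\subset E$. Its dimension is the \emph{height} of $x$.

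\begin{nota}
For a subspace $W\subset E$ of dimension $h\ge1$, let
$$j=j_W:\ X_W^\circ=\{x: W_x=W\}\hookrightarrow X_W=\{x: W_x\supset W\}.$$
The images at level $m$ are $X^\circ_{m,W}\subset X_{m,W}$. The locus of height $h'$ in $X_W$ is $X_W^{=h'}$. All these schemes are reduced.
\end{nota}

We use the following facts, cf.\ \cite[Ch.\ II--IV]{HT} and \cite[\S1.2]{Bfree}.
\begin{itemize}
\item[(G1)] $X_{m,W}$ is smooth of dimension $d-h$, and the complement of $X^\circ_{m,W}$ is a divisor. Hence $j_!$ and $j_*$ are $t$-exact.
\item[(G2)] The stabilizer of $W$ acts on $X_W$ through $G_W=\Z\times GL(E/W)$, where $GL(W)\to\Z$ is $\val\circ\det$. Up to a universal homeomorphism, $X_W^\circ\to X^\circ_{0,W}$ is a $GL_{d-h}(\mathcal O_K)$-torsor.
\item[(G3)] The completed local rings of the $\mathcal X_m$ at a closed geometric point $x$ are power series rings over the rings of the Lubin--Tate tower of height $\dim W_x$, compatibly with $GL(W_x)^0$.
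\item[(G4)] The Igusa varieties of the second kind form a $\DC_h^\times$-torsor over $X^\circ_{0,W}$. Its local monodromy along an arc transverse to the locus of height $h+1$ is all of $\DC_h^\times$ (Gross \cite[\S3]{Gr}).
\end{itemize}

\emph{Except in \S\ref{level0}, the sheaves that we study are taken at the levels $m\ge1$.}

\subsection{Harris--Taylor local systems}

Let $l\neq p$. Let $\Lambda$ be the ring of integers of a large enough finite extension of $\mathbb Q_l^{nr}$, with uniformizer $\omega$ and $\val\omega=1$.

Fix an irreducible supercuspidal $\Fl$-representation $\varrho$ of $GL_g(K)$ and a cuspidal lift $\pi_0$. Let $f$ be the number of unramified characters fixing $\pi_0$, and put $Q=q^f$. The reduction $\bar\tau_n$ of $\pi_0[n]_D$ is irreducible \cite{Djl}. Let $d_n$ be its dimension. Unless stated otherwise,
$$\dim W=h=ng,\qquad s=\lfloor (d-h)/g\rfloor .$$

\begin{defi}
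A \emph{module of type $\varrho$} is a smooth $\Lambda[D_h^\times]$-module $\Gamma$, finitely generated over $\Lambda$, whose simple subquotients are unramified twists of $\bar\tau_n$. It is a \emph{lattice} if it is free over $\Lambda$. If it is torsion, we put $\lg\Gamma=\mathrm{length}_\Lambda(\Gamma)/d_n$.
\end{defi}

Every smooth $\Lambda[D_h^\times]$-module that is finite over $\Lambda$ is a direct sum of modules of various types, so nothing is lost by fixing $\varrho$.

Let $\LC(\Gamma)$ be the $G_W$-equivariant local system on $X_W^\circ$ given by (G4), \emph{shifted by $[d-h]$}. Put
$$J(\Gamma)={}^pj_{!*}\LC(\Gamma)\subset j_*\LC(\Gamma),\qquad \BC(\Gamma)=j_*\LC(\Gamma)/J(\Gamma).$$
These are Hecke perverse sheaves for $G_W$ on the tower $(X_{m,W})_{m\ge1}$, in the sense of \cite[\S1.3]{Binv}. When $\Gamma$ is a lattice,
$$T(\Gamma)={}^{p+}j_{!*}\LC(\Gamma)/{}^pj_{!*}\LC(\Gamma)$$
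is the torsion subobject of $\BC(\Gamma)$, cf.\ \cite{Ju}.

Let $W'\supset W$ have dimension $h'$. Modulo its unipotent radical, the stabilizer of $W'$ in $G_W$ is $GL(W'/W)\times G_{W'}$, and the first factor acts trivially on $X_{W'}$. For a representation $\rho$ of $GL(W'/W)$ and an equivariant local system $\LC'$ on $X_{W'}^\circ$, we write $\rho\boxtimes\LC'$ for the sheaf on $X_W^{=h'}$ induced from $\rho\otimes\LC'$. Sheaves on a stratum are placed in perverse degree $0$. The inclusion of any stratum is denoted by $j$.

\begin{theo}[Boyer]\label{boyer}
Let $\pi$ be an irreducible cuspidal $\Ql$-representation of $GL_{g'}(K)$, and let $\dim W=tg'$. Up to unramified twists, the following hold.
\begin{itemize}
\item[(i)] The graded pieces of the weight filtration of $j_!\LC(\pi[t]_D)$ are the
$$j_{!*}\bigl(\St_r(\pi)\boxtimes\LC(\pi[t+r]_D)\bigr),\qquad 0\le r\le d/g'-t,$$
and their weights decrease with $r$.
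\item[(ii)] The restriction of $j_{!*}\LC(\pi[t]_D)$ to $X_W^{=(t+r)g'}$ is $\bigl(\Speh_r(\pi)\boxtimes\LC(\pi[t+r]_D)\bigr)[r]$. Its restriction to the other strata is zero.
\item[(iii)] If $\pi$ is integral with supercuspidal reduction, then $T(\Gamma)=0$ for every stable lattice $\Gamma$ of $\pi[t]_D$.
\end{itemize}
\end{theo}

Parts (i) and (ii) are in \cite[2.2.5, 4.3.1, 5.4.1]{Binv}; see \cite{Bmir} for their form on $X_W$. Part (iii) is \cite[1.3.3]{Bext}, see also \cite{Bfree}.

For a root of unity $\zeta$ of $l$-power order, let $o(\zeta)$ be the size of its orbit under $\zeta\mapsto\zeta^Q$. If $e$ is the order of $Q$ modulo $l$, the values of $o$ form the set
$$\MC=\{1,e,el,el^2,\dots\},$$
which is totally ordered by divisibility. Let $\mathcal P$ be the set of partitions $\lambda$ with parts in $\MC$ and $|\lambda|\le s$, the empty one included. The constituents of the reduction of $\St_r(\pi_0)$ are the representations $\St_\lambda$ with $|\lambda|=r$, cf.\ \S\ref{appSt}. Put
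$$S_\lambda=j_{!*}\bigl(\St_\lambda\boxtimes\LC(\bar\tau_{n+|\lambda|})\bigr).$$
By (iii) and \cite{Ju}, the intermediate extensions that occur in (i) for $\pi_0$ commute with reduction. Using Verdier duality for $j_*$, we get, up to unramified twists,
\begin{equation}\label{JH}
[j_!\LC(\bar\tau_n)]=\sum_{\lambda\in\mathcal P}[S_\lambda]=[j_*\LC(\bar\tau_n)].
\end{equation}

\rem Choose a level at which no constituent of any $S_\lambda$ vanishes. By Krull's intersection theorem, no non-zero subquotient of $j_*\LC(\Gamma)$ vanishes at this level. Such a subquotient $\FC$ is therefore noetherian. By Artin--Rees, each simple subquotient of $\FC$ occurs in $\FC/\omega\FC$, and is a constituent of a twist of a unique $S_\lambda$. We call $\lambda$ its \emph{shape}.

\subsection{Statement in the general case}

Let $R$ be the centre of the sum of the blocks of smooth $\Lambda[\DC_h^\times]$-modules that meet $\bar\tau_n$. It acts on every module of type $\varrho$. We write $\deg\pi=g'$ for a representation $\pi$ of $GL_{g'}(K)$, and $(a)_l$ for the largest power of $l$ dividing $a$.

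\begin{defi}
For $b\ge1$, let $\af_b\subset R$ be the ideal of the elements that vanish on $\pi[t]_D$ whenever $\deg\pi$ divides $bg$. For a finite sequence $\lambda$ of non-negative integers, put
$$\df_\lambda=\prod_j\ \af_1\af_2\cdots\af_{\lambda_j}.$$
\end{defi}

These ideals are stable under $D_h^\times$. Proposition \ref{proj} will give an isomorphism
\begin{equation}\label{Rz}
R\simeq\bigl(\Lambda[z]/(z^{(Q^n-1)_l}-1)\bigr)^f\qquad\text{under which}\qquad \af_b=(z^{Q^b-1}-1).
\end{equation}
Thus $\df_\lambda$ is generated by the element $\delta_\lambda(z)$ of the introduction.

For subobjects $A,B$ of $j_*\LC(\Gamma)$, write $A\equiv_\lambda B$ if $(A+B)/(A\cap B)$ has no simple subquotient of shape $\lambda$. If this holds for all $\lambda\in\mathcal P$, then $A=B$. The next theorem therefore characterizes both intermediate extensions.

\begin{theo}\label{main}
Let $\Gamma$ be any module of type $\varrho$. For every $\lambda\in\mathcal P$,
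$${}^pj_{!*}\LC(\Gamma)\equiv_\lambda j_*\LC(\df_\lambda\Gamma).$$
If $\Gamma$ is a lattice, and $(\df_\lambda\Gamma)^{sat}$ is the saturation of $\df_\lambda\Gamma$ in $\Gamma$, then also
$${}^{p+}j_{!*}\LC(\Gamma)\equiv_\lambda j_*\LC\bigl((\df_\lambda\Gamma)^{sat}\bigr).$$
In particular, put $M_\lambda=(\Gamma/\df_\lambda\Gamma)_{tors}$. Then, at every level $m\geq 1$ and for every $i\ge0$,
$$\bigl[\omega^iT(\Gamma)/\omega^{i+1}T(\Gamma)\bigr]=\sum_{\lambda\in\mathcal P}\lg\bigl(\omega^iM_\lambda/\omega^{i+1}M_\lambda\bigr)\,[S_\lambda].$$
\end{theo}

Suppose that $\pi[t]_D$ is of type $\varrho$. The eigenvalues of $z$ on it are roots of unity of the same order. If $\zeta$ is one of them, then $\deg\pi=o(\zeta)g$. The reduction of $\pi$ is supercuspidal exactly when $o(\zeta)=1$.

\begin{coro}\label{cor1}
Suppose that $o=o(\zeta)>1$, and let $o'$ be the predecessor of $o$ in $\MC$. For every stable lattice $\Gamma$ of $\pi[t]_D$,
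$$[T(\Gamma)]=o\cdot\val(\zeta-1)\sum_{\substack{\lambda\in\mathcal P\\ \text{all }\lambda_j<o}}\Bigl(\sum_j\sum_{b=1}^{\lambda_j}(Q^b-1)_l\Bigr)[S_\lambda].$$
On the tower, $T(\Gamma)$ has the same annihilator in $\Lambda$ as $\Gamma/\prod_{b=1}^s\af_{\gcd(b,o')}\Gamma$. If $\Gamma$ is a direct sum of lattices in irreducible representations of $\DC_h^\times$, this annihilator is generated by
$$(\zeta-1)^{\kappa},\qquad \kappa=\sum_{b=1}^s\bigl(Q^{\gcd(b,o')}-1\bigr)_l .$$
\end{coro}

\begin{coro}\label{cor2}
Let $\Gamma$ be any lattice of type $\varrho$. Its two intermediate extensions agree on the tower if and only if one of the following holds:
\begin{itemize}
\item $s=0$;
\item $s=1$ and $\Gamma/\af_1\Gamma$ is torsion free;
\item $s\ge2$, and $\pi$ has supercuspidal reduction for every constituent $\pi[t]_D$ of $\Gamma\otimes\Ql$.
\end{itemize}
\end{coro}

\rem Let $\varrho$ be the trivial character, let $l$ be an odd divisor of $q+1$, and let $o=2$. Only the shapes $(1^r)$ occur in $T(\Gamma)$. For the split lattice, $M_{(1^r)}=(\Lambda/(\zeta-1)^r)^{2}$, so the exponent of $T(\Gamma)$ is $(\zeta-1)^{d-h}$. For the lattice $\Lambda[z]/(z-\zeta)(z-\zeta^{-1})$, the module $M_{(1)}=\Lambda/(\zeta-1)^2$ is cyclic. So even the class of the $\omega$-torsion of $T(\Gamma)$ depends on the lattice, although the class of the reduction of $J(\Gamma)$ does not.

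\section{Multiplicities}\label{s2}

\subsection{A category of torsion complexes}\label{cat}

Let $\mathrm{Sh}_W$ be the category of \'etale sheaves of torsion $\Lambda$-modules on $X_W$ with a smooth action of $G_W$. Let $r_m:X_W\to X_{m,W}$ be the projection, and $K_m\subset GL(E/W)$ the principal congruence subgroup. The map $r_m$ is integral. For $m\ge1$ the group $K_m$ is pro-$p$, and it acts transitively on the fibres of $r_m$. Hence $\FC\mapsto\FC_m=(r_{m*}\FC)^{K_m}$ is exact and commutes with the gluing functors of the stratification by height. Moreover $\FC=\varinjlim r_m^*\FC_m$.

Gluing along this finite stratification \cite[1.4, 2.1]{BBD} defines a perverse $t$-structure on $D^+(\mathrm{Sh}_W)$, with no constructibility condition. The perverse amplitude of $\FC$ is that of $r_{0*}\FC$. So it depends only on the underlying complex, and bounds on it pass to direct summands and filtered colimits. For complexes that are lisse on the strata at each level, this is the usual perversity.

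\begin{defi}
An \emph{elementary sheaf} is a sheaf $\rho\boxtimes\LC'$, where $\rho$ is an irreducible $\Fl$-representation and $\LC'$ is a simple lisse equivariant subquotient of a twist of some $\LC(\bar\tau_{n'})$. Let $\mathsf D_W\subset D^b(\mathrm{Sh}_W)$ be the triangulated subcategory of complexes whose cohomology sheaves are, on each stratum, finite successive extensions of elementary sheaves.
\end{defi}

\rem Unipotent groups are unions of pro-$p$ groups. So, for $\FC\in\mathsf D_W$, the unipotent radical of the stabilizer of $W_x$ acts trivially on $\mathcal H^i\FC_x$. This stalk is a representation of $GL(W_x/W)$ of finite length.

\begin{lemm}\label{heart}
$\mathsf D_W$ is stable under perverse truncation. The objects of its heart $\mathsf C_W$ have finite length, and the simple ones are the intermediate extensions of elementary sheaves. The heart contains $j_!\mathcal E$ and $j_*\mathcal E$ for every elementary $\mathcal E$.
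\end{lemm}

\begin{proof}
Gluing gives each perverse object a canonical filtration whose graded pieces are intermediate extensions. It is compatible with $\FC\mapsto(\FC_m)$. On a single stratum, smooth equivariant sheaves and Hecke sheaves are the same thing. So constituents can be computed among Hecke perverse sheaves.

Let $\mathsf C$ consist of the finite successive extensions of the $j_{!*}\mathcal E$. By (\ref{JH}), applied on the $X_{W'}$ and induced to $X_W$, it contains $j_!\mathcal E$ and $j_*\mathcal E$. An object of $\mathsf D_W$ is a successive extension of shifts of sheaves $j_!\mathcal E$, so its perverse cohomology lies in $\mathsf C$. Conversely, the kernel of $j_!\mathcal E\to j_{!*}\mathcal E$ lies in $\mathsf C$ and is supported in larger heights. Descending induction on the height gives $\mathsf C\subset\mathsf D_W$.
\end{proof}

\begin{lemm}\label{local}
Let $\LC'$ be a lisse equivariant subquotient of $\LC(\bar\tau_n)$. Let $x\in X_W$ have height $(n+r)g$, and let $c\,d_n$ be the rank of $\LC'$ near $x$. Consider the constituents of $j_!\LC'$, or of $j_*\LC'$, that come from the stratum of $x$. The sum of their stalks at $x$ has the same class, as a representation of $GL_{rg}(K)^0$, as $c\,d_{n+r}$ times the reduction of $\St_r(\pi_0)$.
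\end{lemm}

\begin{proof}
For $\LC'=\LC(\bar\tau_n)$ this is (\ref{JH}). In general we may assume that $r>0$ and that $x$ is closed. The restriction of $\bar\tau_n$ to $\DC_h^\times$ is a sum of $f$ distinct irreducible representations $\eta_i$. By (G2), $\LC'$ descends to level $0$. By (G4) it is, on the component through $x$, a sum of some of the $\LC(\eta_i)$. So it suffices to show that all the $\eta_i$ contribute the same class at $x$.

The gluing functors commute with regular base change. By (G3), the contribution of $\eta_i$ is therefore the same at all closed points of $X^\circ_{W_x}$. The element $1\in\Z\subset G_W$ preserves $X^\circ_{W_x}$, commutes with $GL(W_x/W)^0$, and permutes the $\LC(\eta_i)$ cyclically. This gives the claim.
\end{proof}

\subsection{Multiplicities in terms of stalks}

From now on $\lambda,\mu,\nu$ denote finite sequences of non-negative integers, and $\mu\le\lambda$ means $\mu_j\le\lambda_j$ for all $j$. The degenerate Whittaker functor $\Wh_\lambda$, with blocks of sizes $\lambda_jg$, is recalled in \S\ref{appWh}.

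Let $|\lambda|=r\le s$, and let $x\in X_W$ have height $(n+r)g$. For a simple $\FC\in\mathsf C_W$, put
$$\mult_\lambda\FC=\dim\Wh_\lambda(\FC_x)/d_{n+r}$$
if $\FC$ comes from the stratum of $x$, and $\mult_\lambda\FC=0$ otherwise. Extend this additively to the Grothendieck group of $\mathsf D_W$. It is non-negative on $\mathsf C_W$.

For $a\le r$, let $x_a$ be a generization of $x$ of height $(n+a)g$. For $|\mu|=a$, put
$$\chi_\mu(\FC)=\frac1{d_{n+a}}\sum_i(-1)^{i+d-(n+a)g}\ \mathrm{length}_\Lambda\Wh_\mu(\mathcal H^i\FC_{x_a}).$$
This does not depend on $x_a$. Indeed $GL(W_x/W)$ fixes $x$ and acts transitively on subspaces of a given dimension, and the closed strata $X_{m,W'}$ are smooth. We omit $x$ from the notation: all assertions are made for every $x$.

\begin{prop}\label{formula}
On $\mathsf D_W$ we have $\mult_\lambda=\sum_{\mu\le\lambda}\chi_\mu$. For a torsion module $\Gamma$ of type $\varrho$,
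$$\mult_\lambda j_!\LC(\Gamma)=\mult_\lambda j_*\LC(\Gamma)=\lg\Gamma .$$
\end{prop}

\begin{proof}
The second assertion follows from (\ref{JH}), since $\Wh_\lambda\St_r(\pi_0)$ is a line.

For the first, it suffices to take $\FC=j_!(\rho\boxtimes\LC')$ on the stratum of height $(n+a)g$, with $a\le r$. Let $c\,d_{n+a}$ be the rank of $\LC'$ at $x_a$. The sheaf $\FC$ is induced from $\rho\otimes j_!\LC'$. So its constituents on the stratum of $x$ have total stalk $\rho\times\rho'$, up to twists, where $\rho'$ is given by Lemma \ref{local} on $X_{W'}$. By the Leibniz rule,
$$\mult_\lambda\FC=c\sum_{\mu\le\lambda,\ |\mu|=a}\dim\Wh_\mu\rho=\sum_{\mu\le\lambda}\chi_\mu(\FC).\qedhere$$
\end{proof}

\begin{lemm}\label{null}
For $\FC\in\mathsf D_W$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Wh_\nu(\mathcal H^i\FC_y)=0$ for all $\nu\le\lambda$, all $i$ and all $y$ of height $(n+|\nu|)g$;
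\item[(b)] $\mult_\nu\pH^i\FC=0$ for all $\nu\le\lambda$ and all $i$.
\end{itemize}
We then say that $\FC$ is \emph{$\lambda$-null}.
\end{lemm}

\begin{proof}
Both conditions are stable under shifts and extensions. By Proposition \ref{formula} they are equivalent for $j_!\mathcal E$ with $\mathcal E$ elementary. D\'evissage then shows that (a) implies (b).

Conversely, let $j_{!*}\mathcal E$ satisfy (b). Then $j_!\mathcal E$ satisfies (a), hence (b). So the kernel of $j_!\mathcal E\to j_{!*}\mathcal E$ satisfies (b), and it satisfies (a) by descending induction on the height. Hence $j_{!*}\mathcal E$ satisfies (a).
\end{proof}

Let $\NC_\lambda$ be the class of subquotients of the sheaves $j_*\LC(\Gamma)$ all of whose simple subquotients have $\mult_\lambda=0$. For $\lambda\in\mathcal P$, with its parts ordered as in \S\ref{appSt}, this says that no simple subquotient has shape $\lambda$. So we may write $\equiv_\lambda$ for equality modulo $\NC_\lambda$, for any sequence $\lambda$.

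\begin{lemm}\label{degenerate}
If $\Gamma$ is a lattice with $\df_\lambda\Gamma=0$, then $J(\Gamma)\in\NC_\lambda$.
\end{lemm}

\begin{proof}
We must show that $\mult_\lambda(J(\Gamma)/\omega)=0$. As $J(\Gamma)$ is torsion free, each $\chi_\mu(J(\Gamma)/\omega)$ can be computed over $\Ql$. Let $\pi[t]_D$ be a constituent of $\Gamma\otimes\Ql$, with $\deg\pi=og$. By Theorem \ref{boyer}(ii), \S\ref{appWh} and (\ref{dims}), it contributes $(-1)^k o$ to $\chi_\mu$ if $\mu$ has $k$ non-zero entries, all equal to $o$. Otherwise it contributes $0$. Its contribution to $\sum_{\mu\le\lambda}\chi_\mu$ is thus $o\prod_j(1-\mathbf 1_{\lambda_j\ge o})$. Since $\df_\lambda$ kills $\pi[t]_D$, some $\lambda_j$ is at least $o$, and the product vanishes.
\end{proof}

\rem This lemma is a form of the computation in \cite[\S3.2]{Bext}.

\section{Nearby cycles and the upper bound}\label{s3}

\subsection{Whittaker space of the Lubin--Tate tower}

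Let $\UC^i_h$ be the $\Lambda$-cohomology of the geometric generic fibre of the Lubin--Tate tower of height $h$, for quasi-isogenies of height $0$. The kernel of the usual valuation map $GL_h(K)\times D_h^\times\times W_K\to\Z$ acts on it. Let $\sigma(\pi)$ be the Langlands parameter of $\pi$.

\begin{theo}\label{LT}
\begin{itemize}
\item[(i)] \cite[IV.2.2]{HT}, \cite[\S2.1]{Bext}. On $X_W^\circ$, the nearby cycles sheaf $R^i\Psi\Lambda$ is the local system attached to $\UC_h^i$. The group $GL(W)^0\times I_K$ acts through $\UC^i_h$, the group $GL(E/W)$ acts through the equivariant structure, and the unipotent radical acts trivially.
\item[(ii)] \cite[2.3.5]{Binv}. As a representation of $GL_h(K)^0\times I_K$, the space $\Hom_{\DC_h^\times}(\pi[t]_D,\UC^i_h\otimes\Ql)$ is $\St_t(\pi^\vee)\otimes\sigma(\pi)$ for $i=h-1$. For $i\ne h-1$ it has no generic constituent.
\item[(iii)] \cite[1.1.4]{Bfree}. The modules $\UC^i_h$ are torsion free.
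\end{itemize}
\end{theo}

The conventions on contragredients will play no role. As in \S\ref{appBl}, let $\theta$ index the $f$ blocks of $I_K$ of type $\varrho$. Each gives an exact functor $M\mapsto M_\theta$, and a generator $z$ of a subgroup of tame inertia acts on $M_\theta$. Put
$$P_\theta=(\Wh_{(n)}\UC^{h-1}_h)_\theta,\qquad N_0=(Q^n-1)_l .$$

\begin{prop}\label{proj}
The $P_\theta$ are the indecomposable projective modules of the $f$ blocks of $\DC_h^\times$ of type $\varrho$, and $\End P_\theta=\Lambda[z]/(z^{N_0}-1)$. The resulting description of $R$ satisfies (\ref{Rz}).
\end{prop}

\begin{proof}
By Theorem \ref{LT}(iii) and \S\ref{appWh}, $P_\theta$ is free of finite rank over $\Lambda$.

\emph{Rational structure.} The restrictions of $\pi[t]_D$ to $\DC_h^\times$ and of $\sigma(\pi)$ to $I_K$ are multiplicity free and have the same length. Let $\tau_i$ be the constituents of the first. By Theorem \ref{LT}(ii), the spaces $\Hom(\tau_i,\Wh_{(n)}\UC_h^{h-1}\otimes\Ql)$ add up to $\sigma(\pi)$. They are permuted transitively by the pairs in $D_h^\times\times W_K$ that act on the tower. So each is one constituent of $\sigma(\pi)|_{I_K}$. By \S\ref{appBl} we obtain
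$$P_\theta\otimes\Ql=\bigoplus_{\zeta^{N_0}=1}\tau(\theta,\zeta),$$
where $z$ acts on $\tau(\theta,\zeta)$ by $\zeta$. The $\tau(\theta,\zeta)$ are all the irreducible representations of $\DC_h^\times$ of type $\varrho$, each listed once. Moreover $\tau(\theta,\zeta)$ occurs in a $\pi[t]_D$ with $\deg\pi=o(\zeta)g$.

\emph{Projectivity.} Let $C$ be an $l$-Sylow subgroup of $\DC_h^\times$; it is finite and cyclic. It acts freely on the generic fibre of the Lubin--Tate space of any level $m\ge1$. Indeed, an element with a fixed point lifts to an automorphism of $l$-power order of a formal module, and this automorphism preserves the level structure. It acts on the Tate module through the pro-$p$ group $1+\varpi M_h(\mathcal O_K)$, so it is trivial.

Take the Hochschild--Serre spectral sequences of these $C$-coverings with coefficients in $\Fl$, pass to the limit over $m$, and apply $\Wh_{(n)}$. By Theorem \ref{LT}(ii) and (iii), a single row survives. The abutment vanishes in large degrees. So $H^i(C,P_\theta/\omega)=0$ for large $i$. Hence $P_\theta$ is free over $\Lambda[C]$, and so it is projective over $\DC_h^\times$.

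\emph{Endomorphisms.} The $f$ blocks are conjugate, so each contains $N_0$ irreducible $\Ql$-representations. By \S\ref{appBl}, each is equivalent to the category of modules over the group ring of a cyclic group $C'$ of order $N_0$. Since $P_\theta\otimes\Ql$ has length $N_0$, the module $P_\theta$ is indecomposable. Thus $\End P_\theta=\Lambda[C']$ is the centre of its block. The subring generated by $z$ is $\Lambda[z]/(z^{N_0}-1)$. It has the same rank and the same discriminant as $\Lambda[C']$, so the two rings are equal.

Finally, $R/(z^{Q^b-1}-1)$ is reduced and torsion free, and its $\Ql$-points are those with $o(\zeta)\mid b$. So $z^{Q^b-1}-1$ generates $\af_b$.
\end{proof}

\rem Every module $\Gamma$ of type $\varrho$ is a quotient of a lattice $\hat\Gamma$ that is projective over $\DC_h^\times$. To see this, choose a monic polynomial $\phi$, with unit constant term, that kills the action of $\varpi$ on $\Gamma$. Then induce a sum of modules $P_\theta\otimes\Lambda[\varpi]/(\phi)$ from $\DC_h^\times\varpi^\Z$. Note that $\hat\Gamma/\af_b\hat\Gamma$ is again a lattice.

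\subsection{The top stalks of $j_*$}

The part of the next lemma that concerns nearby cycles follows an idea of \cite{Bmir,Bfree}.

\begin{lemm}\label{surj}
Let $W'\supset W$. Let $\FC$ be either $\Psi=R\Psi(\Lambda/\omega^N)[d-1]$, or $j_{W*}\LC(\Gamma)$ with $\Gamma$ torsion. At each level $m\geq 1$, the natural map
$$\FC\longrightarrow j_{W'*}\,\pH^0\bigl(\FC|_{X_{m,W'}^\circ}\bigr)$$
is an epimorphism of perverse sheaves.
\end{lemm}

\begin{proof}
Remove from $\mathcal X_m$ the divisors $X_{m,c}$, for the lines $c$ that are not contained in $W'$ modulo $\varpi^m$. Let $u$ be the inclusion of what remains, and also any base change of it. It is affine because $\mathcal X_m$ is regular. This open set meets $X_{m,W'}$ exactly in $X^\circ_{m,W'}$. So $u^*\FC$ surjects onto $\pH^0(\FC|_{X_{m,W'}^\circ})$. As $u_*$ is $t$-exact on the special fibre, it remains to show that $\FC\to u_*u^*\FC$ is onto.

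For $\FC=j_{W*}\LC(\Gamma)$ this map is an isomorphism, because the open set contains $X^\circ_{m,W}$.

For $\FC=\Psi$, extend the base to a strictly henselian trait whose inertia group acts trivially on $\Psi$. Let $\mathcal G$ be the direct image of $(\Lambda/\omega^N)(1)[d]$ from the generic fibre. It lies in ${}^pD^{\le0}$ on the total space. The top perverse cohomology of its restriction to the special fibre is the sheaf of inertia coinvariants of $\Psi$, that is, $\Psi$ itself. So we have a map $\mathcal G\to\Psi$ with fibre in ${}^pD^{\le0}$. By Gabber's affine Lefschetz theorem \cite[Exp.\ XV]{ILO}, $u_*$ is right $t$-exact. So $\mathcal G=u_*u^*\mathcal G\to u_*u^*\Psi$ also has fibre in ${}^pD^{\le0}$, and it is onto on $\pH^0$. It factors through $\Psi$.
\end{proof}

\begin{nota}
For $a\ge1$, let $\mathcal V_a(\Gamma)$ be $\pH^0$ of the restriction of $j_*\LC(\Gamma)$ to $X_W^{=(n+a)g}$. Let $V_a(\Gamma)$ be its stalk at a point $x$. As a representation of $GL_{ag}(K)^0$, it is a right exact functor of the $\DC_h^\times$-module $\Gamma$.
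\end{nota}

\begin{prop}\label{top}
Let $\Gamma$ be a torsion module of type $\varrho$.
\begin{itemize}
\item[(i)] Let $|\mu|=a$, and let $c$ be the largest element of $\MC$ dividing all the $\mu_j$. Then $\af_c$ kills $\Wh_\mu V_a(\Gamma)$.
\item[(ii)] For $1\le b\le s$ we have $\mathrm{length}_\Lambda\Wh_{(b)}V_b(\Gamma)\ge d_{n+b}\lg(\Gamma/\af_b\Gamma)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By right exactness and Proposition \ref{proj}, we may take $\Gamma=P_\theta/\omega^N$. Put $h'=h+ag$. Apply Lemma \ref{surj} to $\Psi$ with $W'=W$, take top stalks at $x$, and pass to the limit over $m$. By Theorem \ref{LT}(i) we obtain a surjection
$$\UC^{h'-1}_{h'}\twoheadrightarrow V_a\bigl(\UC_h^{h-1}/\omega^N\bigr).$$
It is equivariant for $GL_h(K)^0\times GL_{ag}(K)^0\times I_K$ and for the unipotent radical, which acts trivially on the target. It therefore induces a $z$-equivariant surjection
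$$\bigl(\Wh_{(n,\mu)}\UC^{h'-1}_{h'}\bigr)_\theta\twoheadrightarrow\Wh_\mu V_a(P_\theta/\omega^N).$$
The source is torsion free by Theorem \ref{LT}(iii). By Theorem \ref{LT}(ii), $z$ is semisimple on it after inverting $l$. An eigenvalue $\zeta$ can occur only if $\Wh_{(n,\mu)}\St_t(\pi^\vee)\neq0$ for some $\pi$ of degree $o(\zeta)g$. Then $o(\zeta)$ divides all the $\mu_j$, so it divides $c$. Hence $z^{Q^c-1}-1$ kills the source.

(ii) Put $w(\Gamma)=\mathrm{length}_\Lambda\Wh_{(b)}V_b(\Gamma)/d_{n+b}$. Near $x$ the sheaf $\mathcal V_b(\Gamma)$ is a quotient of $j_*\LC(\Gamma)$. So Proposition \ref{formula} gives $w(\Gamma)\le\lg\Gamma$ for every $\Gamma$.

Next let $\tilde\Gamma$ be a lattice killed by $\af_b$. Each constituent $\pi[t]_D$ of $\tilde\Gamma\otimes\Ql$ has $\deg\pi=og$ with $o\mid b$. The dual of Theorem \ref{boyer}(i) gives
$$V_b(\pi[t]_D)=\St_{b/o}(\pi)\otimes\pi[t+b/o]_D .$$
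By (\ref{dims}), its Whittaker space has dimension $o\,d_{n+b}$, while $\dim\pi[t]_D=o\,d_n$. Now $V_b(\tilde\Gamma/\omega^N)=V_b(\tilde\Gamma)/\omega^N$ surjects onto the reduction modulo $\omega^N$ of an admissible lattice in $V_b(\tilde\Gamma)[1/l]$. Hence $w(\tilde\Gamma/\omega^N)\ge\lg(\tilde\Gamma/\omega^N)$.

By the remark after Proposition \ref{proj}, there is an exact sequence
$$0\to\Gamma_1\to\tilde\Gamma/\omega^N\to\Gamma/\af_b\Gamma\to0$$
with $\tilde\Gamma$ of this kind. Right exactness gives
$$w(\Gamma)\ge w(\Gamma/\af_b\Gamma)\ge w(\tilde\Gamma/\omega^N)-w(\Gamma_1)\ge\lg(\tilde\Gamma/\omega^N)-\lg\Gamma_1=\lg(\Gamma/\af_b\Gamma).\qedhere$$
\end{proof}

\subsection{An annihilator}

For $c\in\MC$, put
$$\Phi_c=\prod_{o(\zeta)=c}(z-\zeta),\qquad n_c(\lambda)=\sum_j\lfloor\lambda_j/c\rfloor .$$
The ideal $\af_b$ is generated by $\prod_{c\mid b}\Phi_c$. Therefore
\begin{equation}\label{fact}
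\df_\lambda=\Bigl(\prod_{c\in\MC}\Phi_c^{\,n_c(\lambda)}\Bigr).
\end{equation}

\begin{prop}\label{upper}
For every module $\Gamma$ of type $\varrho$ and every sequence $\lambda$ with $|\lambda|\le s$, we have $\df_\lambda\BC(\Gamma)\in\NC_\lambda$.
\end{prop}

\begin{proof}
We have $\BC(\Gamma)/\omega^N=\BC(\Gamma/\omega^N)$. By Artin--Rees we may assume that $\Gamma$ is torsion.

Let $r=|\lambda|$ and $1\le a\le r$. Say that $c\in\MC$ \emph{fits} $a$ if $c\mid a$ and $a\le c\,n_c(\lambda)$. The function $c\mapsto c\,n_c(\lambda)$ is non-increasing on $\MC$. So the elements that fit $a$ form a non-empty initial segment of $\MC$. Let $c(a)$ be the largest of them. A given $c$ fits exactly $n_c(\lambda)$ integers $a$. Hence, by (\ref{fact}),
$$\df_\lambda=\af_{c(1)}\af_{c(2)}\cdots\af_{c(r)} .$$

Filter $\BC(\Gamma)$ by $0=F_0\subset F_1\subset\cdots$, where $\BC(\Gamma)/F_a$ is the largest quotient supported in heights $>(n+a)g$. Then $\BC(\Gamma)/F_r\in\NC_\lambda$, and $F_a/F_{a-1}$ is a quotient of $j_!\mathcal V_a(\Gamma)$.

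Let $\mu\le\lambda$ with $|\mu|=a$. Every $c\in\MC$ that divides all the $\mu_j$ fits $a$. So, by Proposition \ref{top}(i), $\Wh_\mu$ kills the stalks of $\af_{c(a)}\mathcal V_a(\Gamma)$. Proposition \ref{formula} now gives $\mult_\lambda j_!(\af_{c(a)}\mathcal V_a(\Gamma))=0$. Thus $\af_{c(a)}F_a\subset F_{a-1}$ modulo $\NC_\lambda$.

The elements of $R$ commute with $GL(E/W)$, and the vanishing of $\mult_\lambda$ depends only on the action of this group. So we can compose these inclusions for $a=r,\dots,1$, which gives the result.
\end{proof}

\section{Derivatives and the lower bound}\label{s4}

\subsection{Derivatives of perverse sheaves}

Choose a basis $e_1,e_2,\dots$ of $E/W$, and let $W_i/W$ be spanned by the first $i$ vectors. Let $U_i=\Hom(E/W_i,Ke_i)$ be the $i$-th row of the upper unitriangular group. It acts trivially on $X_{W_i}$ by (G2).

Let $1\le b\le s$, $k=bg$ and $W'=W_k$. On the group $U_1\cdots U_k$ consider the character $\psi(u_{1,2}+\dots+u_{k-1,k})$, where $\psi$ is a non-trivial character of $K$. It is fixed by the subgroup $G_{W'}=\Z\times GL(E/W')$ of $G_W$.

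\begin{defi}
The functor $\partial_b:\mathrm{Sh}_W\to\mathrm{Sh}_{W'}$ restricts a sheaf to $X_{W'}$ and then takes the coinvariants of $U_1\cdots U_k$ for this character.
\end{defi}

This functor is exact. On the stalks of an object of $\mathsf D_W$ it is the Bernstein--Zelevinsky derivative of order $k$. Hence it sends $\mathsf D_W$ to $\mathsf D_{W'}$, and
\begin{equation}\label{stalk}
\Wh_\mu\bigl(\mathcal H^i(\partial_b\FC)_x\bigr)=\Wh_{(b,\mu)}\bigl(\mathcal H^i\FC_x\bigr).
\end{equation}
We write $\partial^i_b\FC=\pH^i\partial_b\FC$.

\begin{prop}\label{deriv}
Let $\FC\in\mathsf C_W$. Then $\partial_b^i\FC=0$ for $i\notin\{-1,0\}$. Moreover, at the points of $X_{W'}$,
$$\mult_{(b,\mu)}\FC-\mult_{(b-1,\mu)}\FC=\mult_\mu\partial_b^0\FC-\mult_\mu\partial_b^{-1}\FC,$$
where the second term on the left is taken at a generization.
\end{prop}

\begin{proof}
For $1\le i\le k$, let $\mathcal G_i$ be the twisted coinvariants of $U_1\cdots U_{i-1}$ in $\FC|_{X_{W_i}}$. The complex $\mathcal G_1$ is the colimit of the restrictions of the $\FC_m$ to the divisors $X_{m,W_1}$. So it has perverse amplitude in $[-1,0]$. Twisted coinvariants under $U_i$ are a filtered colimit of direct summands, so taking them preserves this bound, cf.\ \S\ref{cat}.

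Let $i<k$. We claim that the twisted coinvariants of $U_i$ in $\mathcal G_i$ are supported on $X_{W_{i+1}}$. Take $y\in X_{W_i}\smallsetminus X_{W_{i+1}}$. Then $e_{i+1}\notin W_y/W$. So the subgroup $\Hom(E/W_y,Ke_i)$ of $U_i$ contains an element $u$ with $\psi(u_{i,i+1})\ne1$. This element lies in the unipotent radical of the stabilizer of $W_y$, so it acts trivially on the cohomology of the stalk at $y$. As $\psi(u_{i,i+1})-1$ is a unit of $\Lambda$, the claim follows.

These coinvariants are therefore isomorphic to $\mathcal G_{i+1}$. By induction, $\mathcal G_k$ has amplitude in $[-1,0]$, and so has $\partial_b\FC=(\mathcal G_k)_{U_k}$.

By Proposition \ref{formula} and (\ref{stalk}), both sides of the asserted equality are equal to $\sum_{\nu\le\mu}\chi_{(b,\nu)}(\FC)$.
\end{proof}

In particular, on $\mathsf C_W$ the functor $\partial_b^{-1}$ is left exact and the functor $\partial_b^0$ is right exact.

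\begin{prop}\label{lower}
Let $\Gamma$ be a lattice, and suppose that $\omega^N\Gamma\subset\df_\lambda\Gamma$. Then
$$\mult_\lambda\BC(\Gamma/\omega^N)\ge\lg(\Gamma/\df_\lambda\Gamma).$$
\end{prop}

\begin{proof}
Put $\Gamma_N=\Gamma/\omega^N$. Let $\mathcal A$ and $\BC$ be the kernel and the cokernel of $j_!\LC(\Gamma_N)\to j_*\LC(\Gamma_N)$. Fix an index $i$ and an integer $b$ with $1\le b\le\lambda_i$, and put $\mu=(\lambda_{i+1},\lambda_{i+2},\dots)$. We estimate the two terms on the right of Proposition \ref{deriv} for $\FC=\BC$. Note that $\partial_bj_!\LC(\Gamma_N)=0$.

\emph{The term of degree $-1$.} By left exactness, $\partial_b^{-1}\mathcal A=0$. The snake lemma for $0\to\Gamma_N\to\Gamma_{2N}\to\Gamma_N\to0$ gives a map $\beta:\mathcal A\to\BC$ with cokernel $\omega^N\BC(\Gamma_{2N})$. For $\nu\le\lambda$ we have $\omega^N\Gamma\subset\df_\nu\Gamma$. So this cokernel is $\lambda$-null by Proposition \ref{upper}. By Proposition \ref{formula}, $\mult_\nu\mathcal A=\mult_\nu\BC$ for all $\nu$. So $\ker\beta$ is $\lambda$-null too. By (\ref{stalk}) and Lemma \ref{null}, the cone of $\partial_b\beta$ is $\mu$-null. Therefore
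$$\mult_\mu\partial_b^{-1}\BC=\mult_\mu\partial_b^{-1}\mathcal A=0 .$$

\emph{The term of degree $0$.} By right exactness, $\partial_b^0\BC=\partial_b^0j_*\LC(\Gamma_N)$. Passing to the colimit in Lemma \ref{surj}, we see that the map
$$j_*\LC(\Gamma_N)\longrightarrow j_{W'*}\bigl(\mathcal V_b(\Gamma_N)|_{X_{W'}^\circ}\bigr)$$
has its fibre in ${}^pD^{\le0}$. Restriction to $X_{W'}$ and coinvariants preserve this property. So $\partial^0_b\BC$ surjects onto $j_{W'*}\LC''$, where $\LC''$ is the local system with stalks $\Wh_{(b)}V_b(\Gamma_N)$. It is a successive extension of elementary sheaves. By Lemma \ref{local}, $\mult_\mu j_{W'*}\LC''$ is the length of its stalk divided by $d_{n+b}$. Proposition \ref{top}(ii) then gives
$$\mult_\mu\partial_b^0\BC\ge\lg(\Gamma_N/\af_b\Gamma_N)=\lg(\Gamma/\af_b\Gamma).$$

We have shown that
$$\mult_{(b,\mu)}\BC-\mult_{(b-1,\mu)}\BC\ge\lg(\Gamma/\af_b\Gamma).$$
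This holds at every point, since the basis was arbitrary. Sum over $b$ and $i$, using $\mult_{(0,\mu)}=\mult_\mu$ and $\mult_\emptyset\BC=0$. We get
$$\mult_\lambda\BC\ge\sum_i\sum_{b=1}^{\lambda_i}\lg(\Gamma/\af_b\Gamma).$$
Each ideal $\af_b$ in this sum is generated by an element that is injective on $\Gamma$. So the right-hand side equals $\lg(\Gamma/\df_\lambda\Gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of its corollaries}

The functor $\Gamma\mapsto j_*\LC(\Gamma)$ is exact, and $J$ preserves surjections. We prove $J(\Gamma)\equiv_\lambda j_*\LC(\df_\lambda\Gamma)$ in three steps.

First let $\Gamma$ be a lattice with $\omega^N\Gamma\subset\df_\lambda\Gamma$. Put $J'=J(\Gamma)+j_*\LC(\df_\lambda\Gamma)$. Proposition \ref{upper} says that $J'\equiv_\lambda J(\Gamma)$. Together with Proposition \ref{lower}, it gives
$$\mult_\lambda\bigl(j_*\LC(\Gamma)/J'\bigr)=\mult_\lambda\BC(\Gamma/\omega^N)\ge\lg(\Gamma/\df_\lambda\Gamma)=\mult_\lambda j_*\LC(\Gamma/\df_\lambda\Gamma).$$
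So $J'/j_*\LC(\df_\lambda\Gamma)$ has $\mult_\lambda=0$, as required.

Next let $\Gamma$ be any lattice, and put $\Gamma_1=(\df_\lambda\Gamma)^{sat}$. Lemma \ref{degenerate}, applied to $\Gamma/\Gamma_1$, shows that $J(\Gamma)\subset j_*\LC(\Gamma_1)$ modulo $\NC_\lambda$. Let $\Gamma'$ be the quotient of $\Gamma$ by the kernel of $\delta_\lambda(z)$. Since $R[1/l]$ is semisimple, the first step applies to $\Gamma'$, and $\Gamma_1$ injects into $\Gamma'$. The images of $J(\Gamma)$ and of $j_*\LC(\df_\lambda\Gamma)$ in $j_*\LC(\Gamma')$ are $J(\Gamma')$ and $j_*\LC(\df_\lambda\Gamma')$. They agree modulo $\NC_\lambda$. As $j_*\LC(\Gamma_1)\to j_*\LC(\Gamma')$ is injective, $J(\Gamma)\equiv_\lambda j_*\LC(\df_\lambda\Gamma)$.

Finally, any module of type $\varrho$ is a quotient of a lattice, and the relation passes to images.

For a lattice $\Gamma$, it follows that $\BC(\Gamma)$ and $j_*\LC(\Gamma/\df_\lambda\Gamma)$ are the same quotient of $j_*\LC(\Gamma)$ modulo $\NC_\lambda$. Their torsion subobjects are the kernels of a large power of $\omega$. So $T(\Gamma)\simeq j_*\LC(M_\lambda)$ modulo $\NC_\lambda$. This gives the assertion on ${}^{p+}j_{!*}$. With (\ref{JH}) it also gives the formula for the layers. \qed

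\begin{proof}[Proof of Corollary \ref{cor1}]
If some $\lambda_j\ge o$, then $\df_\lambda\Gamma=0$ and $M_\lambda=0$. Otherwise $M_\lambda=\Gamma/\delta_\lambda(z)\Gamma$, whose length over $\Lambda$ is the valuation of $\det\delta_\lambda(z)$. The rank of $\Gamma$ is $o\,d_n$. For $b<o$ we have $\val(\zeta^{Q^b-1}-1)=(Q^b-1)_l\val(\zeta-1)$. This gives the class of $T(\Gamma)$.

By the theorem, an element of $\Lambda$ kills $T(\Gamma)$ if and only if it kills every $M_\lambda$. Let $\lambda^*$ be the greedy partition of $s$ into elements of $\MC$ that are at most $o'$. For each $c\le o'$ we have $n_c(\lambda^*)=\lfloor s/c\rfloor$, which is the largest possible value. By (\ref{fact}), $\df_{\lambda^*}=\prod_{b\le s}\af_{\gcd(b,o')}$, and every $M_\lambda$ is a quotient of $M_{\lambda^*}$. The last assertion follows because $z$ is diagonal on such a lattice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
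We have $T(\Gamma)=0$ if and only if all the $M_\lambda$ vanish. This settles the cases $s\le1$. Let $s\ge2$. The stated condition means that $\af_1\Gamma=0$, and it implies that all the $M_\lambda$ vanish. Conversely, suppose that $M_{(1,1)}=0$. Then $\af_1^2\Gamma$ is saturated. It has the same rank as $\af_1\Gamma$, so $\af_1^2\Gamma=\af_1\Gamma$. Nakayama's lemma gives $\af_1\Gamma=0$.
\end{proof}

\subsection{The maximal level}\label{level0}

At level $0$, the boundary of $X^\circ_{0,W}$ is the smooth divisor $Z$ of points of height $>h$.

\begin{prop}
Let $h<d$, and let $\Gamma$ be a lattice of type $\varrho$. At level $0$, the sheaf $T(\Gamma)$ is a shifted local system on $Z$. Its stalk is the torsion submodule of the coinvariants $\Gamma_{\DC_h^\times}$.
\end{prop}

\begin{proof}
Recall that $\bar\tau_n$ is trivial on the pro-$p$ radical of $\DC_h^\times$ exactly when $\varrho$ has depth zero.

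In that case $\LC(\Gamma)$ is tamely ramified along $Z$. By Abhyankar's lemma, $\BC(\Gamma)$ is a shifted local system on $Z$, and its stalk is the module of coinvariants of the local monodromy. By (G4) this is $\Gamma_{\DC_h^\times}$.

In positive depth, $\Gamma_{\DC_h^\times}=0$. For $r\ge1$, the representation $\St_r(\pi_0)$ has no non-zero vector fixed by the first congruence subgroup. So the $S_\lambda$ with $\lambda\ne\emptyset$ vanish at level $1$, and $j_!\LC(\Gamma)=j_*\LC(\Gamma)$ there. By (G2) and the Hochschild--Serre spectral sequence for $GL_{d-h}(\mathbb F_q)$, the same holds at level $0$.
\end{proof}

\rem Suppose that $l\mid q-1$, and let $\pi$ be a character whose restriction to $\mathcal O_K^\times$ has order $l$. Then $T(\Gamma)\neq0$ at level $0$, although the reduction of $\pi$ is supercuspidal. So the convention $m\ge1$ is needed already in Theorem \ref{boyer}(iii).

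\appendix

\section{Recollections on representations}

\subsection{Whittaker functors}\label{appWh}

Let $\lambda$ be a sequence of non-negative integers with sum $r$. On smooth representations of $GL_{rg}(K)^0$, let $\Wh_\lambda$ be the functor of coinvariants of the upper unitriangular group for the character $\psi(\sum u_{i,i+1})$. The sum is over the $i$ that are not of the form $(\lambda_1+\dots+\lambda_j)g$. This is a Jacquet functor followed by the Whittaker functor of a Levi subgroup, and it is exact. The following facts are standard, cf.\ \cite{BZ} and \cite[III.1, III.5]{V1}.
\begin{itemize}
\item On representations of finite length, $\Wh_\lambda$ has finite dimension, and this dimension is preserved by reduction modulo $l$. So $\Wh_\lambda$ sends an admissible lattice in such a representation to a free $\Lambda$-module of finite rank. For $GL_{rg}(K)^0$ this follows from the case of $GL_{rg}(K)$, by inducing from the subgroup $GL_{rg}(K)^0\varpi^\Z$ of finite index.
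\item (Leibniz rule.) We have $\dim\Wh_\lambda(\rho\times\rho')=\sum_{\mu+\nu=\lambda}\dim\Wh_\mu\rho\cdot\dim\Wh_\nu\rho'$, where the entries of $\mu$ and $\nu$ are allowed to lie in $\frac1g\mathbb N$.
\item For $\pi$ cuspidal over $\Ql$, the space $\Wh_\lambda\St_t(\pi)$ is a line if $\deg\pi$ divides every $\lambda_jg$, and is zero otherwise.
\item The space $\Wh_\lambda\Speh_t(\pi)$ is a line if every non-zero $\lambda_jg$ equals $\deg\pi$, and is zero otherwise.
\end{itemize}

\subsection{Steinberg representations modulo $l$}\label{appSt}

The cuspidal $\Fl$-representations whose supercuspidal support consists of unramified twists of $\varrho$ have the degrees $cg$, for $c\in\MC$ \cite[III.5]{V1}. By \cite{Bres}, recalled in \cite[\S A.2]{Bext}, the reduction of $\St_r(\pi_0)$ is multiplicity free. For each partition $\lambda$ of $r$ with parts in $\MC$, it has exactly one constituent $\St_\lambda$ whose cuspidal support has the degrees $\lambda_jg$. There are no other constituents.

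Cuspidal representations are generic. So we can order the parts of $\lambda$ in such a way that $\Wh_\lambda\St_\lambda\ne0$. Since $\Wh_\lambda\St_r(\pi_0)$ is a line, $\Wh_\lambda$ then kills all the other constituents.

\subsection{Blocks of $\DC_h^\times$ and of $I_K$}\label{appBl}

Let $H$ be $\DC_h^\times$ or $I_K$. Then $H=H'\rtimes C$, where $H'$ has pro-order prime to $l$ and $C$ is a procyclic $l$-group. The blocks of $H$ correspond to the $C$-orbits of irreducible representations $\theta$ of $H'$. Let $C_\theta$ be the stabilizer of $\theta$. There is a unique extension of $\theta$ to $H'C_\theta$ whose determinant has order prime to $l$. By Clifford theory,
$$M\mapsto M_\theta=\Hom_{H'}(\theta,M)$$
is then an equivalence from the block of $\theta$ to the category of $C_\theta$-modules. In particular, all irreducible $\Ql$-representations in a block have the same irreducible reduction.

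The restrictions to $H$ of $\pi[t]_D$ and of $\sigma(\pi)$ are multiplicity free. Their common length is the number $e_\pi$ of unramified characters fixing $\pi$. The representations $\pi_0[n]_D$ and $\sigma(\pi_0)$ have irreducible reductions \cite{Djl,V2}, and these reductions also restrict to $H$ without multiplicity. So each meets exactly $f$ blocks, which are conjugate. We call these the blocks of type $\varrho$. By \cite{Djl} and \cite{V2}, the following are equivalent for an integral cuspidal $\pi$:
\begin{itemize}
\item $\pi[t]_D$ lies in the blocks of type $\varrho$;
\item $\sigma(\pi)$ lies in the blocks of type $\varrho$;
\item the supercuspidal support of the reduction of $\pi$ consists of unramified twists of $\varrho$.
\end{itemize}

For $H=I_K$, choose one $\theta$ in each block of type $\varrho$, and a generator $z$ of $C_\theta\simeq\Z_l$. The smooth irreducible $\Ql$-representations in the block are indexed by the eigenvalue $\zeta$ of $z$, which can be any root of unity of $l$-power order. The $f$-th power of Frobenius preserves the block and acts on these eigenvalues by $\zeta\mapsto\zeta^{Q^{\pm1}}$. Hence, if $\zeta$ occurs in $\sigma(\pi)_\theta$ and $t\deg\pi=ng$, then
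\begin{equation}\label{dims}
\deg\pi=o(\zeta)\,g,\qquad e_\pi=o(\zeta)\,f,\qquad \dim\pi[t]_D=o(\zeta)\,d_n .
\end{equation}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BZ} J.~Bernstein, A.~Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'ENS 10 (1977).

\bibitem{BR} C.~Bonnaf\'e, R.~Rouquier, \emph{Coxeter orbits and modular representations}, Nagoya Math. J. 183 (2006).

\bibitem{Binv} P.~Boyer, \emph{Monodromie du faisceau pervers des cycles \'evanescents de quelques vari\'et\'es de Shimura simples}, Invent. Math. 177 (2009).

\bibitem{Bres} P.~Boyer, \emph{R\'eseaux d'induction des repr\'esentations elliptiques de Lubin--Tate}, J. Algebra 336 (2011).

\bibitem{Bext} P.~Boyer, \emph{Sur les extensions interm\'ediaires des syst\`emes locaux d'Harris--Taylor}, arXiv:1309.5791.

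\bibitem{Bmir} P.~Boyer, \emph{Mirabolic group, ramified Newton stratification and cohomology of Lubin--Tate spaces}, arXiv:1611.02082.

\bibitem{Bfree} P.~Boyer, \emph{La cohomologie des espaces de Lubin--Tate est libre}, Duke Math. J. 172 (2023); arXiv:1309.1946.

\bibitem{Djl} J.-F.~Dat, \emph{Un cas simple de correspondance de Jacquet--Langlands modulo $\ell$}, Proc. London Math. Soc. 104 (2012).

\bibitem{Dlt} J.-F.~Dat, \emph{Th\'eorie de Lubin--Tate non ab\'elienne $\ell$-enti\`ere}, Duke Math. J. 161 (2012).

\bibitem{Gr} B.~Gross, \emph{Ramification in $p$-adic Lie extensions}, Ast\'erisque 65 (1979).

\bibitem{HT} M.~Harris, R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, 2001.

\bibitem{ILO} L.~Illusie, Y.~Laszlo, F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

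\bibitem{Ju} D.~Juteau, \emph{Decomposition numbers for perverse sheaves}, Ann. Inst. Fourier 59 (2009).

\bibitem{Va} A.~Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. 97 (1993).

\bibitem{V1} M.-F.~Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\ne p$}, Progr. Math. 137, 1996.

\bibitem{V2} M.-F.~Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $GL(n,F)$ modulo $\ell\neq p$}, Invent. Math. 144 (2001).

\end{thebibliography}

\end{document}
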